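\documentclass[10pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\RS}{\mathscr R_{\mathrm{RS}}}
\newcommand{\Rst}{\mathscr R_{\mathrm{st}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
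\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\logit}{logit}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title{Cutoff for Conditional Exponential Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study the global Kawasaki dynamics for dense exponential random graph models (ERGMs) with prescribed edge density $p$. For the two star model with parameter $\beta$, Fang, Liu and Wang proved metastable mixing in $O(n^2\log n)$ steps on the part of the replica symmetric region where $4\beta p(1-p)<1/2$, and conjectured that this restriction can be removed. We prove their conjecture and sharpen it: throughout the region, the dynamics has cutoff at time $\frac{p(1-p)}{1-2\beta p(1-p)}\,n^2\log n$ with window $O(n^2)$. We also find the threshold that separates cutoff from arbitrary initial states and exponentially slow worst-case mixing. The metastable cutoff theorem holds for conditional ERGMs with arbitrary subgraph counts and coefficients of either sign, whenever the constant graphon is linearly stable. The proof replaces contractive coupling by the contraction of a Euclidean gradient.

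\section{Introduction}

An exponential random graph model weights each graph by the exponential of a linear combination of its subgraph counts. For dense models, the first-order behavior was determined by \citet{CD13}. The Glauber dynamics was analyzed by \citet{BBS11} and, inside a metastable well, by \citet{BNN24}. When the number of edges is fixed, the Glauber dynamics is replaced by the global Kawasaki dynamics, which tries to move a uniformly chosen edge to a uniformly chosen empty position and accepts with the heat-bath probability.

\citet{FLW26} studied this chain for the two star model. Here a graph on $n$ vertices with $p\binom n2$ edges and $S$ two stars has weight $\exp(2\beta S/n)$, where $\beta\ge0$. They showed that the replica symmetric region, in which the model is close in cut distance to $G(n,p)$, is bounded by the curve
\[
 c_p=\frac{\logit p}{2p-1},\qquad c_{1/2}=2,\qquad\text{where }\logit p=\log\frac p{1-p}.
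\]
Their main theorem \citep[Theorem~2.1]{FLW26} states that, from a nearly regular graph, the chain mixes in $O(n^2\log n)$ steps up to an exponentially small error, provided that
\begin{equation}\label{eq:old}
 \beta<c_p\qquad\text{and}\qquad 4\beta p(1-p)<\tfrac12 .
\end{equation}
They conjectured that $\beta<c_p$ suffices, and asked for an extension to general conditional ERGMs. The only other result we know of that gives this order of mixing is the modified log-Sobolev inequality of \citet{BBD25}, whose spectral condition reads $\beta<1$ for this model. At $p=1/2$ the two results cover $\beta<1/2$ and $\beta<1$, while the conjectured range is $\beta<2$.

Our first result proves the conjecture, identifies the mixing time up to $O(n^2)$, and determines when a good initial state is needed. Put
\begin{equation}\label{eq:chat}
 \hat c_p:=\inf_{q\in(0,1),\ q\ne p}\frac{\logit q-\logit p}{2(q-p)} .
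\end{equation}
We will see that $2\le\hat c_p\le c_p$, with $\hat c_p<c_p$ unless $p=1/2$.

\begin{theorem}[Theorems~\ref{thm:twostar} and~\ref{thm:worst}, informal version]
For every $0\le\beta<c_p$, the Kawasaki dynamics of the conditional two star model, started from the worst nearly regular graph, has cutoff at time
\[
 \frac{p(1-p)}{1-2\beta p(1-p)}\,n^2\log n
\]
with window $O(n^2)$. If $\beta<\hat c_p$, the same is true for the worst of all initial states. If $\hat c_p<\beta<c_p$, the worst-case mixing time is at least $e^{cn}$.
\end{theorem}

Our method does not need the Hamiltonian to be quadratic. Suppose that each graph $H$ in a finite family has a real coefficient $\beta_H$. Write $e(H)$ and $S(H)$ for its numbers of edges and two stars, and set
\begin{equation}\label{eq:theta}
 \theta:=2p(1-p)\sum_H\beta_HS(H)p^{e(H)-2},\qquad \kappa:=\min\{1,1-\theta\}.
\end{equation}
Thus $\theta=2\beta p(1-p)$ for two stars and $\theta=6\beta p^2(1-p)$ for triangles. The second condition in \eqref{eq:old} is $\theta<1/4$.

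\begin{theorem}[Theorem~\ref{thm:main}, informal version]
For every conditional ERGM with $\theta<1$, the Kawasaki dynamics started from the worst quasirandom graph has cutoff at time $\kappa^{-1}p(1-p)n^2\log n$, with window $O(n^2)$, towards the model conditioned on being quasirandom. In the replica symmetric region the condition $\theta<1$ is automatic, and the limit is the conditional ERGM itself.
\end{theorem}

The proof controls the gradient of $P^mf$, where $P$ is the transition kernel. A coupling in Hamming distance adds up the absolute values of the influences between edges, so it misses the cancellation created by the edge constraint. A Euclidean norm sees this cancellation. Near a quasirandom graph, perturbations of the degrees relax at rate $1-\theta$, and all other perturbations that preserve the density relax at rate $1$. We show that the gradient decays at exactly the smaller of these two rates.

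Three steps are needed to get the exact rate. First, we complete the gradient to an array indexed by all pairs of positions, so that linear functions have constant gradient. The commutator of this gradient with $P$ is then absorbed by the gain in Jensen's inequality. Second, when $p\ne1/2$ the linearized drift is triangular rather than symmetric, and we compensate with a time-dependent norm. Third, a mean-field approximation shows that the chain stays quasirandom and that its irregularity decays, so that the errors are summable in time.

Gradient commutation and the resulting reverse Poincar\'e inequality come from the theory of \citet{BE85}; see \citet{BGL14}. Integrated discrete versions give spectral gaps for weakly interacting particle systems \citep{BCDP06} and for spin glasses \citep{Wang26}. \citet{CF24} proved cutoff for diffusions whose curvature equals their spectral gap, and our argument is a local, discrete instance of that principle. The cutoff criterion of \citet{PS25} assumes non-negative curvature on the whole state space, whereas our gradient contracts only near quasirandom graphs. \citet{PaliySohn26} obtain mixing within a phase for Ising Glauber dynamics by a different method, stochastic localization. Without interaction, our chain is the lazy Bernoulli--Laplace model, whose cutoff goes back to \citet{DS87}. The factor $1/(1-\theta)$ parallels the Curie--Weiss cutoff of \citet{LLP10}. Several static arguments are adapted from \citet{FLW26}, and we indicate them where they occur.

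We do not treat the boundary cases $\beta=\hat c_p$ and $\theta=1$, or mixing inside the nonconstant phase. It would also be interesting to find the worst-case threshold for general conditional ERGMs, and the shape of the cutoff profile.

Section~\ref{sec:pre} contains the precise statements. Section~\ref{sec:main} derives them from five lemmas. The dynamical lemmas are proved in Sections~\ref{sec:conf} and~\ref{sec:grad}, and the static estimates in the appendices.

\section{Preliminaries and main results}\label{sec:pre}

Let $\cI=\binom{[n]}2$ be the set of edge positions and $N=|\cI|$. Let $k=pN$ be an integer and $\Omega_k=\{x\in\{0,1\}^{\cI}:\sum_ex_e=k\}$. We also view elements of $\R^\cI$ as symmetric $n\times n$ matrices with zero diagonal. Fix a finite family $\mathscr F$ of simple graphs, and for $\beta\in\R^{\mathscr F}$ define
\[
 \cH(y)=\sum_{H\in\mathscr F}\beta_H\,n^{2-v(H)}\sum_{\phi:V(H)\hookrightarrow[n]}\ \prod_{il\in E(H)}y_{\phi(i)\phi(l)},\qquad y\in\R^\cI,
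\]
where $\phi$ runs over injections. The conditional ERGM is the probability measure $\mu(x)\propto e^{\cH(x)}$ on $\Omega_k$. When $\mathscr F$ consists of the two star, this is the model of \citet{FLW26}.

Let $E_1(x)$ and $E_0(x)$ be the sets of occupied and empty positions of $x$. A pair $(s,t)\in E_1(x)\times E_0(x)$ is a \emph{legal exchange}. We write $x^{st}$ for the graph in which the edge $s$ is moved to $t$, and $\nabla_{st}f(x)=f(x^{st})-f(x)$. The Kawasaki kernel is
\[
 P(x,x^{st})=\frac{\alpha_{st}(x)}{k(N-k)},\qquad \alpha_{st}(x)=\ell\bigl(\nabla_{st}\cH(x)\bigr),\qquad \ell(r)=\frac{e^r}{1+e^r},
\]
with the remaining mass on $P(x,x)$. It is reversible with respect to $\mu$. We denote the chain by $(X_j)_{j\ge0}$ and put
\[
 L=P-I,\qquad \sigma^2=p(1-p),\qquad \tau=2N\sigma^2 .
\]

Recall $\theta$ and $\kappa$ from \eqref{eq:theta}. The \emph{stable region} is $\Rst=\{(p,\beta):0<p<1,\ \theta<1\}$. For a graphon $W$, let $\mathcal T(W)=\sum_H\beta_Ht(H,W)$, where $t(H,W)$ is the homomorphism density. Let $I_p(W)=\frac12\iint D(W\|p)$, where $D(q\|p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}$. The \emph{replica symmetric region} $\RS$ consists of the pairs $(p,\beta)$ such that, for some $\Lambda>1$, the constant graphon $p$ maximizes $\Lambda\mathcal T-I_p$ among graphons of density $p$. The factor $\Lambda$ excludes the critical boundary. For the two star model with $\beta\ge0$, this condition is $\beta<c_p$, by \citet[Proposition~1.1]{FLW26}.

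For $y\in[0,1]^\cI$, put $U_e=U_e(y)=y_e-p$ and $z_u=z_u(y)=n^{-1}\sum_vU_{uv}$. We measure the irregularity of $y$ by $\chi=\chi_1+\chi_2+\chi_3$, where
\[
 \chi_1(y)=\max_u|z_u|,\qquad \chi_2(y)=\frac1n\max_{u\ne v}|(U^2)_{uv}|,\qquad \chi_3(y)=\frac1n\|U\|_{\mathrm{op}} .
\]
These control degrees, codegrees and eigenvalues. With $\nu(y)=\max_e|U_e|$ we have $\chi\le3\nu\le3$. Comparison with the Frobenius norm gives $\chi(x)\ge\sigma\sqrt{n-1}/n$ for $x\in\Omega_k$. The quasirandom set is
\[
 \cQ_\eps=\{x\in\Omega_k:\chi(x)\le\eps\}.
\]
It contains all but an exponentially small fraction of $\Omega_k$, by Lemma~\ref{lem:conf}(b).

The parameters $(p,\beta)$ may depend on $n$ but range over a compact set $B$. All statements are for sufficiently large $n$, uniformly on $B$. The positive constants $c,C$ depend on $\mathscr F$ and $B$. In this section they may also depend on $\eps$ and $\gamma$.

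\begin{theorem}\label{thm:main}
Let $B\subset\Rst$ be compact. There are $\eps_0>0$ and $K\ge1$ such that the following holds for $0<\eps\le\eps_0$ and $0<\gamma<1$.
\begin{enumerate}
\item[\textup{(i)}] From any $x\in\cQ_\eps$, the chain stays in $\cQ_{K\eps}$ up to time $e^{cn}$ with probability at least $1-e^{-cn}$.
\item[\textup{(ii)}] Let $\pi=\mu(\cdot\mid\cQ_\eps)$ and $d(m)=\max_{x\in\cQ_\eps}\dtv(xP^m,\pi)$. Then
\begin{align}
 d(m)&\le Cn\,e^{-(1-\gamma)\kappa m/\tau}+e^{-cn}, && 0\le m\le e^{cn},\label{eq:long}\\
 1-Cn^{-2}e^{2\kappa m/\tau}\le d(m)&\le Cn\,e^{-\kappa m/\tau}, && 0\le m\le\tau n^{1/10}.\label{eq:cutoff}
\end{align}
\item[\textup{(iii)}] We have $\RS\subset\Rst$. If $B\subset\RS$, then $\mu(\cQ_\eps^c)\le e^{-cn}$, and \textup{(ii)} holds with $\mu$ in place of $\pi$.
\end{enumerate}
\end{theorem}

At $m=\kappa^{-1}\tau\log n+\omega\tau$, the bounds \eqref{eq:cutoff} read $1-Ce^{2\kappa\omega}\le d(m)\le Ce^{-\kappa\omega}$. This is cutoff with window $O(n^2)$.

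For two stars, a condition on the degrees of the initial state is enough. The regular set of \citet{FLW26} is
\[
 \Gamma_{p,\eps}=\Bigl\{x\in\Omega_k:\Bigl|\frac{\deg_x(u)+\deg_x(v)-2x_{uv}}{2n}-p\Bigr|\le\eps\ \text{ for all }u\ne v\Bigr\}.
\]
Their restricted kernel $P_\eps$ rejects every move that leaves $\Gamma_{p,\eps}$.

\begin{theorem}\label{thm:twostar}
Consider the two star model, and let $B\subset\{0<p<1,\ 0\le\beta<c_p\}$ be compact. For all sufficiently small $\eps>0$ and all $0<\gamma<1$, we have $\mu(\Gamma_{p,\eps/4}^c)\le e^{-cn}$ and the following.
\begin{enumerate}
\item[\textup{(i)}] From any $x\in\Gamma_{p,\eps/4}$, with probability at least $1-e^{-cn}$, the chain stays in $\Gamma_{p,\eps}$ up to time $e^{cn}$. On this event it coincides with the restricted chain under the natural coupling.
\item[\textup{(ii)}] The bounds \eqref{eq:long} and \eqref{eq:cutoff} hold for $d(m)=\max_{x\in\Gamma_{p,\eps/4}}\dtv(xP^m,\mu)$, with $\kappa=1-2\beta p(1-p)$. They also hold with $P_\eps$ and $\mu(\cdot\mid\Gamma_{p,\eps})$ in place of $P$ and $\mu$.
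\end{enumerate}
\end{theorem}

By \eqref{eq:long}, $O(n^2\log(n^2/\delta))$ steps give any accuracy $\delta\ge2e^{-cn}$. Thus every assertion of \citet[Theorem~2.1]{FLW26} holds without the second condition in \eqref{eq:old}.

\begin{theorem}\label{thm:worst}
We have $2\le\hat c_p\le c_p$, and $\hat c_p<c_p$ for $p\ne1/2$. Consider the two star model with $B$ compact, and let $d(m)=\max_{x\in\Omega_k}\dtv(xP^m,\mu)$.
\begin{enumerate}
\item[\textup{(i)}] If $B\subset\{0\le\beta<\hat c_p\}$, then \eqref{eq:long} and \eqref{eq:cutoff} hold.
\item[\textup{(ii)}] If $B\subset\{\hat c_p<\beta<c_p\}$, then $d(m)>1/4$ for all $m\le e^{cn}$.
\end{enumerate}
\end{theorem}

Part (ii) is the one-vertex obstruction of \citet[Appendix~C]{FLW26}, restated in terms of $\hat c_p$. The new statement is (i): the chain is fast from every state until that obstruction appears.

\begin{corollary}\label{cor:poincare}
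Let $B\subset\RS$ be compact and $0<\gamma<1$. Every $f:\Omega_k\to\R$ satisfies
\[
 \Var_\mu(f)\le\frac{\tau}{(1-\gamma)\kappa}\,\langle f,-Lf\rangle_\mu+e^{-cn}\|f\|_\infty^2 .
\]
\end{corollary}

The concentration inequalities of \citet[Theorem~2.3 and Corollary~2.2]{FLW26} use the second condition in \eqref{eq:old} only through their Theorem~2.1. They therefore extend to all $\beta<c_p$ as well.

\section{Proof of main results}\label{sec:main}

From now on, constants depend only on $\mathscr F$ and $B$ unless a subscript indicates otherwise, and $\avg$ denotes a uniform average. Define
\begin{gather*}
 \Psi(q)=\sum_H\beta_H\sum_{i\in V(H)}q^{\deg_H(i)}p^{e(H)-\deg_H(i)},\\
 \psi(q)=\Psi(q)-\Psi(p)-\Psi'(p)(q-p),\qquad V(q)=D(q\|p)-\psi(q).
\end{gather*}
Then $\theta=\sigma^2\Psi''(p)$. For two stars, $\psi(q)=\beta(q-p)^2$.

The first three lemmas describe where the measure and the chain are located. Lemma~\ref{lem:static} is proved in Appendix~\ref{app:cavity}, and the other two in Section~\ref{sec:conf}.

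\begin{lemma}[Equilibrium regularity]\label{lem:static}
We have $\RS\subset\Rst$. If $B\subset\RS$, then $\mu(\cQ_\eps^c)\le e^{-c_\eps n}$ for every $\eps>0$, and $\mu(\deg(1)=j)=\exp\{-nV(j/n)+o(n)\}$ uniformly in $0\le j<n$.
\end{lemma}

Call a random $Z\in\Omega_k$ \emph{block uniform} if $\cI$ is split into at most three blocks and $Z$ is uniform among the graphs with a prescribed number of edges in each block.

\begin{lemma}[Confinement]\label{lem:conf}
Let $B\subset\Rst$.

\textup{(a)} There are $\eps_1\in(0,1)$, $c_1>0$ and $K_1\ge1$ such that, for $x\in\cQ_{\eps_1}$, $n^{-1/5}\le\delta\le\eps_1$ and $m\ge0$,
\[
 \PP_x\Bigl(\chi(X_j)\le K_1\bigl(\chi(x)e^{-c_1j/\tau}+\delta\bigr)\text{ for all }j\le m\Bigr)\ge1-me^{-c\delta^4n}.
\]

\textup{(b)} If $Z$ is block uniform and $\delta>0$ is fixed, then $\PP(\chi(Z)>\chi(\E Z)+\delta)\le e^{-c_\delta n}$.
\end{lemma}

\begin{lemma}[Burn-in]\label{lem:burn}
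Consider the two star model in one of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $B\subset\{0\le\beta<c_p\}$, $\eps>0$ is sufficiently small, and $x\in\Gamma_{p,\eps/4}$;
\item[\textup{(b)}] $B\subset\{0\le\beta<\hat c_p\}$ and $x\in\Omega_k$.
\end{enumerate}
For every $\eta>0$ there are $T,c'>0$, depending only on $B,\eps,\eta$, such that with probability at least $1-e^{-c'n}$ we have $X_{\lfloor T\tau\rfloor}\in\cQ_\eta$ and, in case \textup{(a)}, $X_j\in\Gamma_{p,\eps}$ for all $j\le T\tau$.
\end{lemma}

We next define the gradient. Given an array $w$ defined at least on $E_1(x)\times E_0(x)$, its \emph{completion} $J_xw$ is the antisymmetric array on $\cI\times\cI$ that agrees with $w$ on $E_1(x)\times E_0(x)$ and satisfies
\[
 (J_xw)_{ab}=\begin{cases}\avg_{t\in E_0(x)}(w_{at}-w_{bt}),&a,b\in E_1(x),\\ \avg_{s\in E_1(x)}(w_{sb}-w_{sa}),&a,b\in E_0(x).\end{cases}
\]
Set $\sG f(x)=J_x\nabla f(x)$. We give arrays the norm $\|w\|^2=(2N^2)^{-1}\sum_{a,b}w_{ab}^2$, and vectors $A\in\R^\cI$ the norm $\|A\|^2=\avg_eA_e^2$. A mean-zero vector $A$ is identified with the array $(A_b-A_a)_{a,b}$. This identification is an isometry, and the linear function $f_A(x)=\sum_eA_ex_e$ has
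\[
 \sG f_A(x)=A\qquad\text{for every }x\in\Omega_k .
\]
Since $|\nabla_{st}\cH|\le C$, we have $c\le\alpha_{st}\le1-c$ and $P(x,x)\ge c$. Hence
\begin{equation}\label{eq:equiv}
 \|\sG f(x)\|^2\asymp\avg_{s,t}\bigl(\nabla_{st}f(x)\bigr)^2\asymp\Var_{P(x,\cdot)}(f).
\end{equation}
Summing the increments of the martingale $P^{m-j}f(X_j)$ then gives
\begin{equation}\label{eq:var}
 \Var_xf(X_m)\asymp\sum_{j<m}\E_x\|\sG P^{m-1-j}f(X_j)\|^2 .
\end{equation}

Let $\Pi$ be the orthogonal projection, of vectors or of arrays, onto the space of \emph{degree modes} $\{(\xi_u+\xi_v)_{uv\in\cI}:\sum_u\xi_u=0\}$, and let $\Pi^\perp=I-\Pi$. A degree mode has squared norm $\frac{n-2}N\sum_u\xi_u^2$. The projection of $A$ has $\xi_u$ equal to its centered $u$th row sum divided by $n-2$. Therefore
\begin{equation}\label{eq:rows}
 \|\Pi A\|^2\le\frac1{N(n-2)}\sum_u\Bigl(\sum_vA_{uv}\Bigr)^2,
\end{equation}
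with equality if $A$ has mean zero. For $\rho>0$ put
\[
 \|w\|_\rho^2=\rho^2\|\Pi w\|^2+\|\Pi^\perp w\|^2 .
\]
The next two lemmas hold at every state and are proved in Section~\ref{sec:grad}. The symbol $\circ$ denotes the entrywise product.

\begin{lemma}[Linearized drift]\label{lem:linear}
For $x\in\Omega_k$ and mean-zero $A\in\R^\cI$, put $\mathsf C_xA=\frac{1-2p}{2\sigma^2}\Pi\bigl(U(x)\circ\Pi^\perp A\bigr)$. Then
\[
 \bigl\|\tau\sG Lf_A(x)+A-\theta\Pi A-\theta\mathsf C_xA\bigr\|\le C\chi(x)\|A\|.
\]
\end{lemma}

\begin{lemma}[Gradient contraction]\label{lem:onestep}
Let $n^{-1/2}\le\rho\le1$ and $\rho'=\rho e^{-\theta/\tau}$. For all $f$ and all $x\in\Omega_k$,
\[
 \|\sG Pf(x)\|_{\rho'}^2\le\exp\Bigl\{-\frac2\tau+\frac C\tau\Bigl(|\theta|\rho+\frac{\chi(x)}\rho\Bigr)\Bigr\}\,\E_x\|\sG f(X_1)\|_\rho^2 .
\]
\end{lemma}

We first iterate the contraction along the trajectory.

\begin{proposition}\label{prop:decay}
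Let $B\subset\Rst$. There are $C_1$ and $\delta_1\in(0,\eps_1]$ such that, for $n^{-1/5}\le\delta\le\delta_1$, we have $\kappa_\delta:=\kappa-C_1\sqrt\delta\ge\kappa/2$ and
\[
 \|\sG P^mf(x)\|^2\le Ce^{-2\kappa_\delta m/\tau}\,\E_x\|\sG f(X_m)\|^2+m^2e^{-c\delta^4n}\|f\|_\infty^2
\]
for all $f$, all $x\in\cQ_{\eps_1}$ and all $m\ge0$.
\end{proposition}

\begin{proof}
Fix $a\in(0,1]$ with $a|\theta|\le c_1/2$ on $B$. For $0\le j\le m$, set
\[
 \rho_j=\max\bigl\{\sqrt\delta,\ e^{-a|\theta|\min(j,m-j)/\tau}\bigr\},\qquad \bar\chi_j=K_1(e^{-c_1j/\tau}+\delta),
\]
and $g_j=\E_x\|\sG P^{m-j}f(X_j)\|_{\rho_j}^2$. Note that $\rho_0=\rho_m=1$.

Passing from the norm with index $\rho_{j+1}e^{-\theta/\tau}$ to the norm with index $\rho_j$ costs at most the factor $\vartheta_j=\max\{1,e^{\theta/\tau}\rho_j/\rho_{j+1}\}$. We have $|\log(\rho_j/\rho_{j+1})|\le|\theta|/\tau$. So $\vartheta_j=1$ if $\theta\le0$, and $\vartheta_j=e^{\theta/\tau}\rho_j/\rho_{j+1}$ if $\theta>0$. In both cases
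\[
 \prod_{i<j}\vartheta_ie^{-1/\tau}\le\rho_j^{-1}e^{-\kappa j/\tau}.
\]
Apply Lemma~\ref{lem:onestep} on the event $\chi(X_j)\le\bar\chi_j$. On its complement, use Lemma~\ref{lem:conf}(a) and $\|\sG P^{m-j}f\|\le C\|f\|_\infty$. This gives
\[
 g_j\le\lambda_jg_{j+1}+Cme^{-c\delta^4n}\|f\|_\infty^2,\qquad
 \lambda_j=\vartheta_j^2\exp\Bigl\{-\frac2\tau+\frac C\tau\Bigl(|\theta|\rho_{j+1}+\frac{\bar\chi_j}{\rho_{j+1}}\Bigr)\Bigr\}.
\]
By the choice of $a$, we have $\bar\chi_i/\rho_{i+1}\le C(e^{-c_1i/(2\tau)}+\sqrt\delta)$. Summing geometric series,
\[
 \frac1\tau\sum_{i<j}\Bigl(|\theta|\rho_{i+1}+\frac{\bar\chi_i}{\rho_{i+1}}\Bigr)\le C+C\sqrt\delta\,\frac j\tau .
\]
The factor $|\theta|$ in the first term makes this bound uniform as $\theta\to0$. Hence $\prod_{i<j}\lambda_i\le C\rho_j^{-2}e^{-2\kappa_\delta j/\tau}$ for a suitable $C_1$. Choose $\delta_1$ so that $\kappa_\delta\ge\kappa/2$. Every partial product is then at most $Cn$, and the full product is at most $Ce^{-2\kappa_\delta m/\tau}$. Iterating the recursion proves the claim, since $\delta^4n\ge n^{1/5}$ absorbs powers of $n$.
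\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=2K_1$ and $\eps_0=\eps_1/K$. Part (i) is Lemma~\ref{lem:conf}(a) with $\delta=\eps$. Part (iii) follows from (ii) and Lemma~\ref{lem:static}. It remains to prove (ii).

We will use the following consequence of \eqref{eq:equiv} and the Cauchy--Schwarz inequality. If $Z'$ is obtained from $Z$ by an exchange chosen uniformly from a set of at least $cN^2$ legal exchanges, then
\begin{equation}\label{eq:interp}
 |\E g(Z')-\E g(Z)|\le C\,\E\|\sG g(Z)\| .
\end{equation}

\step{Step 1: smoothing.}
Let $|f|\le1$. Lemma~\ref{lem:onestep} with $\rho=1$ and $\chi\le3$ gives $\|\sG Pg(x)\|^2\le e^{C/\tau}\E_x\|\sG g(X_1)\|^2$ for all $g$ and $x$. Thus, for $m=N+1$, every term in \eqref{eq:var} is at least $c\|\sG P^Nf(x)\|^2$. It follows that $\|\sG P^Nf\|^2\le C/N$ on all of $\Omega_k$. Applying Proposition~\ref{prop:decay} to $P^Nf$, we obtain, for $m\ge N$,
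\begin{equation}\label{eq:smooth}
 \|\sG P^mf(y)\|\le Cn^{-1}e^{-\kappa_\delta m/\tau}+me^{-c\delta^4n},\qquad y\in\cQ_{\eps_1}.
\end{equation}

\step{Step 2: the upper bounds.}
Fix $x\in\cQ_\eps$ and put $Z_0=x$. Obtain $Z_{i+1}$ from $Z_i$ by moving a uniform element of $E_1(x)\cap E_1(Z_i)$ to a uniform element of $E_0(x)\cap E_0(Z_i)$. Then $Z_i$ is uniform on the set $\mathcal S_i(x)$ of graphs that lack exactly $i$ edges of $x$. In particular it is block uniform, and
\[
 U(\E Z_i)=\Bigl(1-\frac i{N\sigma^2}\Bigr)U(x).
\]
Let $i_*=N\sigma^2+\frac N2\min(p,1-p)^2$. For $i\le i_*$ we have $\chi(\E Z_i)\le\eps\le\eps_1/2$, so $Z_i\in\cQ_{\eps_1}$ except with probability $e^{-cn}$. Also $k-i\ge cN$ and $N-k-i\ge cN$, so \eqref{eq:interp} applies to each step.

The uniform measure $\mu_0$ on $\Omega_k$ is a mixture of the laws of the $Z_i$. The mixing index is hypergeometric with mean $N\sigma^2$, so it exceeds $i_*$ with probability at most $e^{-cN}$. Summing \eqref{eq:smooth} over at most $N$ steps yields
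\[
 |P^mf(x)-\mu_0P^mf|\le Cn\,e^{-\kappa_\delta m/\tau}+me^{-c\delta^4n}.
\]
This holds for all $x\in\cQ_\eps$ and $|f|\le1$. Hence $\dtv(xP^m,\pi P^m)$ obeys the same bound.

By stationarity $\pi P^m\le\mu/\mu(\cQ_\eps)$, so $\pi P^m\le\pi$ on $\cQ_\eps$. Therefore $\dtv(\pi P^m,\pi)=\pi P^m(\cQ_\eps^c)$. If $\delta\le\eps/K$ and $m\ge C\tau$, Lemma~\ref{lem:conf}(a) bounds this by $me^{-c\delta^4n}$. We conclude that
\[
 d(m)\le Cn\,e^{-\kappa_\delta m/\tau}+me^{-c\delta^4n},\qquad n^{-1/5}\le\delta\le\min\{\delta_1,\eps/K\},
\]
the bound being trivial for $m\le C\tau$. A small constant $\delta$ gives \eqref{eq:long}. The choice $\delta=n^{-1/5}$ gives the upper bound in \eqref{eq:cutoff}.

\step{Step 3: the lower bound.}
We use an approximate eigenfunction, in the manner of \citet{Wilson04}. We may assume $m\le\kappa^{-1}\tau\log n$. Fix $\xi\in\{\pm1\}^n$ with $|\sum_u\xi_u|\le1$, and let $f=f_A$, where
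\[
 A_{uv}=\tfrac12(\xi_u+\xi_v)\quad\text{if }\theta>0,\qquad A_{uv}=\xi_u\xi_v\quad\text{if }\theta\le0 .
\]
The mean of $A$ is $O(1/n)$, and subtracting it changes $f$ by a constant. In the first case the centered vector is a degree mode. In the second case \eqref{eq:rows} gives $\|\Pi A\|\le C/n$ and $\|\Pi(U\circ A)\|\le C\chi_3$. In both cases Lemma~\ref{lem:linear} shows that
\[
 r:=\tau Lf+\kappa f\qquad\text{satisfies}\qquad\|\sG r(x)\|\le C\chi(x),\quad\|r\|_\infty\le CN .
\]

Split $\cI$ according to the value of $A$. The blocks $\{A=1\}$ and $\{A=-1\}$ each have at least $N/5$ elements. Let $Z_0\in\Omega_k$ be block uniform, with each count within $1$ of $p$ times the block size. Obtain $Z_{i+1}$ from $Z_i$ by moving a uniform edge in $\{A=-1\}$ to a uniform empty position in $\{A=1\}$. Do this $i_0=\lfloor\eta N\rfloor$ times, where $\eta\le\eps/20$ is a small constant. Each $Z_i$ is block uniform with $\chi(\E Z_i)\le16\eta$, so it lies in $\cQ_{20\eta}$ except with probability $e^{-c_\eta n}$.

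Use \eqref{eq:interp}, Proposition~\ref{prop:decay} and Lemma~\ref{lem:conf}(a) with $\delta=n^{-1/5}$. For $j\le m$ we get
\[
 \bigl|\E[P^jr(Z_{i_0})-P^jr(Z_0)]\bigr|\le Ci_0\,e^{-\kappa j/\tau}\bigl(\eta e^{-c_1j/\tau}+n^{-1/5}\bigr),
\]
with $C$ independent of $\eta$. The differences $\Delta_j=\E[P^jf(Z_{i_0})-P^jf(Z_0)]$ satisfy $\Delta_0=2i_0$ and
\[
 \Delta_{j+1}=(1-\kappa/\tau)\Delta_j+\tau^{-1}\E[P^jr(Z_{i_0})-P^jr(Z_0)].
\]
Hence $(1-\kappa/\tau)^{-m}\Delta_m\ge2i_0-Ci_0(\eta+n^{-1/5}\log n)\ge i_0$ once $\eta$ is small. Since $|f|\le N$, there is therefore an $x\in\cQ_\eps$ with
\begin{equation}\label{eq:bias}
 |P^mf(x)-\pi f|\ge c\eta Ne^{-\kappa m/\tau}.
\end{equation}

Since $\|\sG f\|\le1$, part (i), Proposition~\ref{prop:decay} and \eqref{eq:var} give $\Var_xf(X_j)\le CN$ for all $j\le\tau\log^2n$. At $j=\lfloor\tau\log^2n\rfloor$, Step~2 gives $d(j)\le n^{-10}$, so also $\Var_\pi f\le CN$. Chebyshev's inequality at the midpoint of the two means in \eqref{eq:bias} now yields $d(m)\ge1-C_\eta N^{-1}e^{2\kappa m/\tau}$.
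\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twostar}]
The expression inside the absolute value in the definition of $\Gamma_{p,\eps}$ equals $(z_u+z_v)/2+O(1/n)$. Hence $\cQ_{\eps/5}\subset\Gamma_{p,\eps/4}$, and the mass bound follows from Lemma~\ref{lem:static}.

Apply Lemma~\ref{lem:burn}(a) with $\eta=\eps/(5K)$, and then Theorem~\ref{thm:main} with radius $\eta$ from time $\lfloor T\tau\rfloor$ on. This proves (i) and the upper bounds, since the delay only changes $C$. The lower bound holds because $\cQ_\eta\subset\Gamma_{p,\eps/4}$. By (i) and the mass bound, passing to the restricted chain changes $d(m)$ by at most $2e^{-cn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Here $V'(q)=\logit q-\logit p-2\beta(q-p)$. Thus $\beta>\hat c_p$ if and only if $(q-p)V'(q)<0$ for some $q$. The minimal slope of $\logit$ is $4$, attained at $1/2$, so $\hat c_p\ge2=\hat c_{1/2}$. If $p\ne1/2$ and $\beta=c_p$, then $V$ vanishes at $p$ and $1-p$ but not identically between them. Hence $\hat c_p<c_p$.

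Part (i) follows from Lemma~\ref{lem:burn}(b) and Theorem~\ref{thm:main}, as in the previous proof.

For (ii), there are $q_1,q_2$ on the same side of $p$ with $0<|q_1-p|<|q_2-p|$ and $V(q_1)>V(q_2)$. Suppose that they exceed $p$; the other case is symmetric. Let $\mathcal A=\{\deg(1)\ge\lceil q_1n\rceil\}$. By Lemma~\ref{lem:static},
\[
 e^{-nV(q_2)-o(n)}\le\mu(\mathcal A)\le\tfrac12 .
\]
The chain can leave $\mathcal A$ only from $\{\deg(1)=\lceil q_1n\rceil\}$, which has mass $e^{-nV(q_1)+o(n)}$. So the bottleneck ratio of $\mathcal A$ is at most $e^{-cn}$, and the mixing time is at least $e^{cn}/4$ \citep[Section~7.2]{LP17}. The same $q_1,q_2$ work for nearby parameters, so the bound is uniform on $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poincare}]
We use the spectral truncation of \citet[proof of Theorem~2.2]{FLW26}. Apply Theorem~\ref{thm:main} with $\eps_0$ and $\gamma/2$, and take $m=\lfloor cn\tau/2\rfloor$ with the constant $c$ of that theorem. Then
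\[
 \|P^m(f-\mu f)\|_{L^2(\mu)}\le Cn\,e^{-(1-\gamma/2)\kappa m/\tau}\|f\|_\infty .
\]
So the projection of $f-\mu f$ onto the eigenvalues of $P$ above $1-(1-\gamma)\kappa/\tau$ has norm at most $Cne^{-\gamma\kappa m/(2\tau)}\|f\|_\infty$, which is exponentially small. The complementary projection has squared norm at most $\frac{\tau}{(1-\gamma)\kappa}\langle f,-Lf\rangle_\mu$.
\end{proof}

\section{Confinement estimates and proof of Lemmas~\ref{lem:conf} and~\ref{lem:burn}}\label{sec:conf}

We show that over times of order $n^2$ the chain follows its mean, and that the mean solves a closed equation up to a small error. We begin with some facts that are also used in Section~\ref{sec:grad}.

The function $\cH$ is multi-affine. Counting injections shows that, for distinct $e_1,\dots,e_j$,
\begin{equation}\label{eq:deriv}
 |\partial_{e_1}\cdots\partial_{e_j}\cH|\le Cn^{2-|e_1\cup\dots\cup e_j|}\quad\text{on }[0,1]^\cI .
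\end{equation}
Put $h_e=\partial_e\cH$ and $M_{ee'}=\partial_e\partial_{e'}\cH$. On multi-affine functions, $\nabla_{st}=\partial_t-\partial_s-\partial_s\partial_t$. In particular $\nabla_{st}\cH=h_t-h_s+O(1/n)$. The next lemma is proved in Appendix~\ref{app:deriv}.

\begin{lemma}\label{lem:H}
\textup{(a)} For $y\in[0,1]^\cI$ we have $\avg_e|h_e(y)-\Psi'(p)|\le C(\chi_3(y)+n^{-1})$. If $y$ has mean $p$, then
\[
 h_{uv}(y)=\Psi'(p)+\Psi''(p)(z_u+z_v)+O(\chi_2+\nu\chi+n^{-1}).
\]
\textup{(b)} For $x\in\Omega_k$ and mean-zero $A$, we have $\|M(x)A-\Psi''(p)\Pi A\|\le C\chi(x)\|A\|$.
\end{lemma}

Let $\sK_{ee'}=n^{2-|e\cup e'|}$, including $\sK_{ee}=1$. This matrix has bounded row sums. For disjoint legal exchanges $(a,b)$ and $(s,t)$, \eqref{eq:deriv} gives
\begin{equation}\label{eq:rates}
 |\alpha_{st}(x^{ab})-\alpha_{st}(x)|\le|\nabla_{ab}\nabla_{st}\cH(x)|\le C(\sK_{as}+\sK_{at}+\sK_{bs}+\sK_{bt}).
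\end{equation}
Given $(a,b)$, write $\sum'$ for the sum over legal exchanges $(s,t)$ with $\{s,t\}\cap\{a,b\}=\varnothing$. Disjoint exchanges commute, so
\begin{equation}\label{eq:comm}
 \nabla_{ab}Lg(x)={\sum}'P(x,x^{st})\bigl[\nabla_{ab}g(x^{st})-\nabla_{ab}g(x)\bigr]+\mathcal M_{ab}+\mathcal B_{ab},
\end{equation}
where
\[
 \mathcal M_{ab}=\frac1{k(N-k)}{\sum}'\bigl(\alpha_{st}(x^{ab})-\alpha_{st}(x)\bigr)\nabla_{st}g(x^{ab}),
\]
and $\mathcal B_{ab}$ collects the $O(N)$ terms of $Lg(x^{ab})-Lg(x)$ whose exchange uses $a$ or $b$.

The mean-field drift is
\begin{equation}\label{eq:drift}
 \mathsf v_e(y)=2\avg_{e'}\bigl[y_{e'}(1-y_e)\ell(h_e-h_{e'})-y_e(1-y_{e'})\ell(h_{e'}-h_e)\bigr],\qquad h=h(y).
\end{equation}

\begin{lemma}\label{lem:mf}
Fix $T>0$. Let $x\in\Omega_k$ and $y_j=\E_xX_j$. For $j\le T\tau$ and $e\in\cI$,
\begin{equation}\label{eq:mf}
 |\tau(y_{j+1}-y_j)_e-\mathsf v_e(y_j)|\le\iota:=C_Tn^{-1/2}.
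\end{equation}
Moreover, for $n^{-1/5}/8\le\delta\le1$, with probability at least $1-e^{-c_T\delta^4n}$,
\begin{equation}\label{eq:track}
 |\chi_i(X_j)-\chi_i(y_j)|\le\delta/3\qquad\text{for }i=1,2,3\text{ and all }j\le T\tau .
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants may depend on $T$.

\step{Step 1: propagation of influences.}
Say that $g$ has \emph{weight} $w\in[0,\infty)^\cI$ if $|\nabla_{ab}g|\le w_a+w_b$ for all legal exchanges. Suppose that $\sK w\le Cw$. Add $\nabla_{ab}g(x)$ to both sides of \eqref{eq:comm}. Then $\nabla_{ab}Pg(x)$ is a convex combination of values of $\nabla_{ab}g$, plus $\mathcal M_{ab}+\mathcal B_{ab}$. By \eqref{eq:rates}, together with $\sK_{ee}=1$ and $\sK_{ee'}\ge n^{-2}$,
\[
 |\mathcal M_{ab}|+|\mathcal B_{ab}|\le\frac C{N^2}\sum_{s,t\in\cI}(\sK_{as}+\sK_{at}+\sK_{bs}+\sK_{bt})(w_s+w_t)\le\frac CN\bigl((\sK w)_a+(\sK w)_b\bigr).
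\]
So $Pg$ has weight $(1+C/N)w$, and $P^jg$ has weight $Cw$ for $j\le T\tau$. Counting the positions that meet a given $e$ shows that both
\[
 w^e=(\sK_{ee'})_{e'}\qquad\text{and}\qquad\hat w^e=\min\{w^e,1/n\}
\]
satisfy $\sK w\le Cw$.

\step{Step 2: approximate independence.}
Suppose that $g$ and $g'$ have weights $w$ and $w'$ as in Step~1. Summing the covariances of the martingale increments gives, for $j\le T\tau$,
\[
 |\Cov_x(g(X_j),g'(X_j))|\le C\sum_ew_ew'_e+\frac CN\sum_ew_e\sum_ew'_e .
\]
For distinct $e_1,\dots,e_l$, take $g(x)=x_{e_1}$ and $g'(x)=x_{e_2}\cdots x_{e_l}$, with weights $w^{e_1}$ and $\sum_{i\ge2}w^{e_i}$. Since $(\sK w^{e'})_e\le Cw^{e'}_e\le C/n$ for $e\ne e'$, the covariance is $O_l(1/n)$. By induction on $l$,
\begin{equation}\label{eq:chaos}
 \E_xg(X_j)=g(y_j)+O(1/n)
\end{equation}
for every multi-affine $g$ of bounded degree whose coefficients have bounded absolute sum.

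\step{Step 3: concentration.}
Suppose that $g$ has weight $C\hat w^{uv}$. The increments of the martingale $i\mapsto P^{j-i}g(X_i)$ are at most $C/n$. Their conditional variances are at most $CN^{-1}\sum_e(\hat w_e^{uv})^2\le C/(Nn)$. Thus $\Var_xg(X_j)\le C/n$, and the inequality of \citet{Freedman75} gives
\begin{equation}\label{eq:freedman}
 \PP_x\bigl(|g(X_j)-\E_xg(X_j)|>\lambda\bigr)\le2e^{-c\lambda^2n},\qquad0<\lambda\le1 .
\end{equation}

These estimates apply to $g=h_{uv}$, so $\E_x|h_e(X_j)-h_e(y_j)|\le Cn^{-1/2}$. The definition of $P$ gives $\tau(y_{j+1}-y_j)_e=\E_x\mathsf v_e(X_j)+O(1/n)$. Replacing $h(X_j)$ by $h(y_j)$ and using \eqref{eq:chaos} proves \eqref{eq:mf}.

For $u\ne v$, the estimates \eqref{eq:chaos} and \eqref{eq:freedman} also apply to the functions
\begin{equation}\label{eq:tests}
 z_u(X),\qquad n^{-1}(U(X)^2)_{uv},\qquad n^{-1}\bigl((X-y_j)^2\bigr)_{uv}.
\end{equation}
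Outside an event of probability $e^{-c\delta^4n}$, their values at $X_j$ and at $y_j$ differ by at most $\delta^2/16$ for all $u,v,j$. This gives \eqref{eq:track} for $i=1,2$. Bounding the norm of $(X_j-y_j)^2$ by its absolute row sums gives $\|X_j-y_j\|_{\mathrm{op}}^2\le n+n^2\delta^2/16$, which handles $i=3$.
\end{proof}

Let $\varphi=\ell-\frac12$. This is an odd function with $\varphi'(0)=\frac14$. For $y$ of mean $p$, \eqref{eq:drift} becomes
\begin{equation}\label{eq:drift2}
 \mathsf v_e(y)=-U_e+2\avg_{e'}\bigl[2\sigma^2+(1-2p)(U_e+U_{e'})-2U_eU_{e'}\bigr]\varphi(h_e-h_{e'}).
\end{equation}
In the rest of this section, all quantities are evaluated at $y_j$ with $j\le T\tau$. We write $\dot F=\tau(F(y_{j+1})-F(y_j))$. The constants $c,C$ do not depend on $T$, which enters the equations for $y_j$ only through $\iota$.

\begin{proof}[Proof of Lemma~\ref{lem:conf}]
By \eqref{eq:mf}, \eqref{eq:drift2} and Lemma~\ref{lem:H}(a),
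\[
 \dot U_{uv}=-U_{uv}+\theta(z_u+z_v)+O(\chi_2+\nu\chi+\iota).
\]
Since $\sum_vz_v=0$, this implies the triangular system
\begin{align*}
 \dot\chi_2&\le-\chi_2+C(\nu\chi+\iota),&
 \dot\chi_1&\le-(1-\theta)\chi_1+C(\chi_2+\nu\chi+\iota),\\
 \dot\chi_3&\le-\chi_3+C(\chi_1+\chi_2+\nu\chi+\iota),&
 \dot\nu&\le-\nu+C(\chi+\iota).
\end{align*}
Choose $a_1\ge1$ large, and then $a_2\ge1$ large. The function $\mathcal V=\chi_3+a_1\chi_1+a_2\chi_2$ then satisfies
\[
 \dot{\mathcal V}\le-\tfrac\kappa2\mathcal V+C\nu\mathcal V+C\iota .
\]
As long as $\mathcal V\le v_0$, we have $\nu(y_j)\le(1-1/\tau)^j+C(v_0+\iota)$. For a small constant $v_0$ it follows that
\[
 \dot{\mathcal V}\le\bigl(-\tfrac\kappa4+C(1-1/\tau)^j\bigr)\mathcal V+C\iota .
\]
Since $\tau^{-1}\sum_j(1-1/\tau)^j=1$, we get $\mathcal V(y_j)\le C(\mathcal V(x)e^{-\kappa j/(4\tau)}+\iota)$. If $\chi(x)\le\eps_1$ with $\eps_1$ small, this stays below $v_0$, so by induction it holds for all $j\le T\tau$. Thus
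\[
 \chi(y_j)\le K_0\bigl(\chi(x)e^{-\kappa j/(4\tau)}+\iota\bigr),
\]
where $K_0$ and $\eps_1$ do not depend on $T$.

Now fix $T$ with $K_0e^{-\kappa T/8}\le1/4$ on $B$, and apply \eqref{eq:track} with $\delta/8$. Except with probability $e^{-c\delta^4n}$,
\[
 \max_{j\le T\tau}\chi(X_j)\le K_0\chi(x)+\delta/4,\qquad\chi(X_{\lfloor T\tau\rfloor})\le(\chi(x)+\delta)/4 .
\]
After $i$ such blocks the irregularity is at most $\max\{2^{-i}\chi(x),\delta\}\le\eps_1$. A union bound over the blocks proves (a).

For (b), note that $Z$ has the law of independent Bernoulli variables with means $\E Z$, conditioned on at most three sums being equal to their means. An integer mean of a binomial law is a mode, so this event has probability at least $(N+1)^{-3}$. Under the product law, the functions \eqref{eq:tests}, with $\E Z$ in place of $y_j$, satisfy \eqref{eq:chaos} exactly. They satisfy \eqref{eq:freedman} by Hoeffding's inequality. The proof of \eqref{eq:track} therefore applies.
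\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:burn}]
For two stars, $h_{uv}=4\beta p+\tilde h_{uv}+O(1/n)$, where $\tilde h_{uv}=2\beta(z_u+z_v)$. We may thus replace $h$ by $\tilde h$ in \eqref{eq:drift}, at the cost of enlarging $\iota$. We will show in both cases that
\begin{equation}\label{eq:goal}
 \chi_1(y_j)\le C(e^{-cj/\tau}+\sqrt\iota).
\end{equation}
By \eqref{eq:drift2}, $\dot U_e=-U_e+O(\chi_1+\iota)$, so $\nu$ and $\chi\le3\nu$ then obey a bound of the same form. Taking $T$ large and using \eqref{eq:track} gives $X_{\lfloor T\tau\rfloor}\in\cQ_\eta$ with the required probability.

\step{Case (a).}
We have $|z_u(x)+z_v(x)|\le\eps/2+O(1/n)$. Averaging over $v$ gives $\chi_1(x)\le\eps/2+O(1/n)$. In \eqref{eq:drift2}, both $U$ and $\tilde h$ have mean zero, and $\avg_eU_e\tilde h_e=\frac{2\beta n}N\sum_uz_u^2=O(\chi_1^2)$. Hence
\begin{align*}
 \dot U_e&=-U_e+\Bigl(\sigma^2+\frac{1-2p}2U_e\Bigr)\tilde h_e+O(\chi_1^2+\iota),\\
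 \dot z_u&=-\kappa z_u+\frac{\beta(1-2p)}n\sum_vU_{uv}z_v+O(\chi_1^2+\iota).
\end{align*}
As long as $\chi_1\le\eps$, we have $U_e(y_j)=(1-1/\tau)^jU_e(x)+O(\eps)$. Also $n^{-1}\sum_v|U_{uv}(x)|=2\sigma^2+O(\eps)$. Therefore
\[
 \dot\chi_1\le\bigl(-\kappa+\theta|1-2p|(1-1/\tau)^j+C\eps\bigr)\chi_1+C\iota .
\]
Put $\lambda=\frac12|\logit p|$. The assumption $\beta<c_p$ gives
\[
 \theta|1-2p|\le2\sigma^2|\logit p|=\frac\lambda{\cosh^2\lambda}\le\frac\lambda{1+\lambda^2}\le\frac12 .
\]
If $C\eps\le\kappa/2$, induction on $j$ now gives
\[
 \chi_1(y_j)\le\sqrt e\,e^{-\kappa j/(2\tau)}\chi_1(x)+C\iota\le0.85\,\eps .
\]
This proves \eqref{eq:goal}. By \eqref{eq:track}, it also shows that $\chi_1(X_j)\le0.9\,\eps$ for all $j\le T\tau$, except with exponentially small probability. On that event $X_j\in\Gamma_{p,\eps}$.

\step{Case (b).}
The ratio in \eqref{eq:chat} extends continuously to $q=p$ and diverges as $q\to0,1$. So $\hat c_p$ is continuous, and $\hat c_p-\beta\ge c$ on $B$. By \eqref{eq:drift}, $\mathsf v_e=\lambda_+(1-y_e)-\lambda_-y_e$ with $c\le\lambda_\pm\le2$. Hence $y_j\in[c,1-c]^\cI$ for $j\ge\tau$, and we consider only such $j$.

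We first prove convergence in mean square, using the free energy
\[
 F(y)=\avg_eD(y_e\|p)-\frac{\beta n}N\sum_uz_u^2,\qquad g_e:=N\partial_eF=\logit y_e-\logit p-\tilde h_e .
\]
The two terms in the bracket in \eqref{eq:drift} lie in $[c,1]$, and the logarithm of their ratio is $g_{e'}-g_e$. Thus $\mathsf v_e=\avg_{e'}\lambda_{ee'}(g_{e'}-g_e)$ with $\lambda_{ee'}=\lambda_{e'e}\ge c$. By Taylor's formula and symmetrization,
\[
 \dot F=\avg_eg_e\mathsf v_e+O(\iota)\le-c\|g-\avg g\|^2+C\iota .
\]
The equality case of \eqref{eq:rows} gives $\frac nN\sum_uz_u^2\le\|U\|^2$. This is the discrete form of the inequality behind \citet[Proposition~1.1]{FLW26}. Together with \eqref{eq:chat}, it yields
\[
 \avg_eg_eU_e\ge2\hat c_p\|U\|^2-\frac{2\beta n}N\sum_uz_u^2\ge2(\hat c_p-\beta)\|U\|^2 .
\]
Since $U$ has mean zero, $\|g-\avg g\|\ge c\|U\|$. Integrating \eqref{eq:chat} gives $D(q\|p)\ge\hat c_p(q-p)^2$, so $(\hat c_p-\beta)\|U\|^2\le F\le C\|U\|^2$. Hence $\dot F\le-cF+C\iota$, and
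\begin{equation}\label{eq:L2}
 \|U(y_j)\|\le C(e^{-cj/\tau}+\sqrt\iota).
\end{equation}

Now fix a vertex $u$ and put $q=p+z_u\in[c,1-c]$. The averages of $|z_v|$ and of $|\tilde h_{e'}|$ are $O(\|U\|)$. Averaging \eqref{eq:drift} over the positions at $u$ therefore gives
\[
 \dot z_u=2p(1-q)\ell(2\beta z_u)-2q(1-p)\ell(-2\beta z_u)+O(\|U\|+\iota).
\]
The two main terms lie in $[c,2]$, and the logarithm of their ratio is $2\beta(q-p)-\logit q+\logit p$. By \eqref{eq:chat}, their difference equals $-\lambda z_u$ for some $\lambda\in[c,C]$. Combining this with \eqref{eq:L2} proves \eqref{eq:goal}.
\end{proof}

\section{Gradient estimates and proof of Lemmas~\ref{lem:linear} and~\ref{lem:onestep}}\label{sec:grad}

Fix $x\in\Omega_k$, and write $E_1,E_0,U,M,\chi$ for the corresponding objects at $x$. Recall that $\chi\ge cn^{-1/2}$.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Since $\tau/(k(N-k))=2/N$ and $A$ has mean zero, we have $\tau Lf_A=-f_A+\Phi$, where
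\[
 \Phi(y)=\frac2N\sum_{s\in E_1(y),\,t\in E_0(y)}\varphi\bigl(\nabla_{st}\cH(y)\bigr)(A_t-A_s).
\]
We compute $\nabla_{ab}\Phi(x)$. We call an error \emph{small} if its root mean square over $(a,b)\in E_1\times E_0$ is $O(\chi\|A\|)$.

\step{Step 1: reduction to the Hessian.}
By Lemma~\ref{lem:H}(a) and \eqref{eq:deriv}, $\nabla_{st}\cH=O(\chi)$ at $x$ and at $x^{ab}$. The exchanges that use $a$ or $b$ thus contribute $O(\chi(|A_a|+|A_b|+\|A\|))$, which is small. The other exchanges contribute
\[
 \frac2N{\sum}'\Bigl(\frac14+O(\chi)\Bigr)\nabla_{ab}\nabla_{st}\cH(x)\,(A_t-A_s).
\]
Write $\nabla_{ab}\nabla_{st}\cH=M_{bt}-M_{bs}-M_{at}+M_{as}+\mathcal E_{ab,st}$, where $\mathcal E_{ab,st}$ is a signed sum of four third derivatives and one fourth derivative. The matrices $N^{-1}|\nabla_{ab}\nabla_{st}\cH|$ and $N^{-1}|\mathcal E_{ab,st}|$, indexed by legal exchanges and supported on disjoint pairs, are symmetric. For a vertex set $S$ of bounded size, $\sum_en^{-|S\cup e|}\le Cn^{-|S|}$. So by \eqref{eq:deriv} their row sums, and hence their operator norms, are $O(1)$ and $O(1/n)$ respectively. The terms containing $O(\chi)$ or $\mathcal E$ are therefore small. Since $M_{ee'}=O(1/n)$, restoring the terms with $s=a$ or $t=b$ also makes a small error. We obtain
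\[
 \nabla_{ab}\Phi(x)=(MA')_b-(MA')_a+\text{small},
\]
where $A'_t=\frac1{2N}\sum_{s\in E_1}(A_t-A_s)$ for $t\in E_0$, and $A'_s=\frac1{2N}\sum_{t\in E_0}(A_s-A_t)$ for $s\in E_1$.

\step{Step 2: projection onto the degree modes.}
The vector $A'$ has mean zero and equals
\[
 A'=\sigma^2A+\frac{1-2p}2\,U\circ A+\frac{f_A(x)}N\Bigl(x-\frac12\Bigr),\qquad\text{where }|f_A(x)|\le N\|A\| .
\]
By Lemma~\ref{lem:H}(b) and \eqref{eq:equiv}, $\sG\Phi(x)=\Psi''(p)\Pi A'+O(\chi\|A\|)$ in norm. By \eqref{eq:rows}, $\|\Pi(x-\frac12)\|=\|\Pi U\|\le C\chi_1$. If $\Pi A=(\xi_u+\xi_v)$, then $U\circ\Pi A$ has row sums $nz_u\xi_u+(U\xi)_u$. So \eqref{eq:rows} also gives $\|\Pi(U\circ\Pi A)\|\le C(\chi_1+\chi_3)\|A\|$. Since $\theta=\sigma^2\Psi''(p)$, what remains is $\theta\Pi A+\theta\mathsf C_xA$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onestep}]
We split $f$ into a linear function and a remainder, and control the remainder by
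\[
 \mathfrak s^2:=\avg\bigl(\nabla_{st}\nabla_{s't'}f(x)\bigr)^2,
\]
where the average is over $s\ne s'$ in $E_1$ and $t\ne t'$ in $E_0$.

\step{Step 1: the linear part.}
By subtracting row and column means from the matrix $(\nabla_{st}f(x))$, we find a mean-zero $A$ such that $R_{st}=\nabla_{st}f(x)-(A_t-A_s)$ has zero row and column sums. Let $g=f-f_A-\text{const}$, with $g(x)=0$. Then $g(x^{st})=R_{st}$, and for $s\ne s'$ and $t\ne t'$,
\begin{equation}\label{eq:two}
 g\bigl((x^{st})^{s't'}\bigr)=\nabla_{st}\nabla_{s't'}f(x)+R_{st}+R_{s't'} .
\end{equation}
The left side is symmetric in $t$ and $t'$. Hence
\[
 R_{st}+R_{s't'}-R_{st'}-R_{s't}=\nabla_{st'}\nabla_{s't}f(x)-\nabla_{st}\nabla_{s't'}f(x).
\]
The left side of this identity vanishes if $s=s'$ or $t=t'$, and its mean square over all $s,s',t,t'$ is $4\avg R_{st}^2$. Thus $\avg R_{st}^2\le\mathfrak s^2$. With \eqref{eq:two}, we get
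\begin{equation}\label{eq:ball}
 \avg_{y\in\mathcal S_i(x)}g(y)^2\le9\mathfrak s^2,\qquad i=0,1,2 .
\end{equation}

Let $\mathfrak S$ be the group of permutations of $\cI$ that preserve $E_1$. It acts transitively on each $\mathcal S_i(x)$. By \eqref{eq:ball}, the integral of $g^2$ against any $\mathfrak S$-invariant probability measure on $\mathcal S:=\bigcup_{i\le2}\mathcal S_i(x)$ is at most $9\mathfrak s^2$. In particular, \eqref{eq:equiv} and $P(x,x^{st})\le1/(k(N-k))$ give $\E_x\|\sG g(X_1)\|^2\le C\mathfrak s^2$. Put
\[
 W=\E_x\sG f(X_1).
\]
Since $\sG f=A+\sG g$ at every state, we have $\|W-A\|\le C\mathfrak s$.

\step{Step 2: the commutator.}
Let $\mathcal C=\sG Lg(x)-L\sG g(x)$, where $L$ acts entrywise on $\sG g$. We claim that
\begin{equation}\label{eq:C}
 \|\mathcal C\|\le Cn^{-3/2}\mathfrak s .
\end{equation}
Call an array \emph{negligible} if its $(a,b)$ entry is bounded in absolute value by $\sum_{y\in\mathcal S}\zeta(a,b,y)|g(y)|$, where $\zeta\ge0$ is $\mathfrak S$-invariant and $\sum_y\zeta(a,b,y)\le C/N$. By the Cauchy--Schwarz inequality and Step~1, a negligible array has norm at most $C\mathfrak s/N$. In the applications below, $\zeta$ is obtained by expanding in values of $g$, taking absolute values, and bounding each acceptance probability by $1$. The result depends only on the partition $(E_1,E_0)$, so it is invariant, and only its mass has to be checked.

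For $(a,b)\in E_1\times E_0$, the sum $\sum'$ in \eqref{eq:comm} equals $(L\sG g(x))_{ab}$ apart from the exchanges that use $a$ or $b$. These have total probability $O(1/N)$, as do the exchanges in $\mathcal B_{ab}$. So $\mathcal C-\mathcal M$ is negligible on $E_1\times E_0$. Next, $\sum_{s\ne a}\sK_{as}^2\le C/n$, so by \eqref{eq:rates} the mean square of $\alpha_{st}(x^{ab})-\alpha_{st}(x)$ over $(s,t)$ is $O(n^{-3})$. The Cauchy--Schwarz inequality and \eqref{eq:ball} give $\avg\mathcal M_{ab}^2\le Cn^{-3}\mathfrak s^2$. Hence $\|J_x\mathcal C\|\le Cn^{-3/2}\mathfrak s$.

The arrays $\sG Lg(x)$ and $\sG g(x)$ are fixed by $J_x$. Therefore
\[
 J_x\mathcal C-\mathcal C=\sum_{s,t}P(x,x^{st})\,(J_{x^{st}}-J_x)\,\sG g(x^{st}).
\]
Consider the $(a,b)$ entry. The exchanges that use $a$ or $b$ have total probability $O(1/N)$. For any other exchange, the entry of $(J_{x^{st}}-J_x)\sG g(x^{st})$ is zero if $x_a\ne x_b$. If $x_a=x_b$, it is the difference of two averages of the same quantities, over index sets of equal size at least $cN$ that differ in one element. So $J_x\mathcal C-\mathcal C$ is negligible, and \eqref{eq:C} follows.

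\step{Step 3: the gain in Jensen's inequality.}
Write the variance of $\sG f(X_1)$ as half the mean squared distance between two independent copies, and keep the pairs in which one copy stays at $x$. This gives
\begin{equation}\label{eq:gain}
 \E_x\|\sG f(X_1)\|_\rho^2-\|W\|_\rho^2\ge\rho^2P(x,x)\sum_{s,t}P(x,x^{st})\|\sG f(x^{st})-\sG f(x)\|^2\ge c_2\rho^2\mathfrak s^2
\end{equation}
for a constant $c_2>0$. In the last step we kept the entries $(s',t')\in E_1\times E_0$ with $s'\ne s$ and $t'\ne t$.

\step{Step 4: conclusion.}
Since $\sG f_A$ is constant, $\sG Pf(x)=W+\sG Lf_A(x)+\mathcal C$. Insert Lemma~\ref{lem:linear}, \eqref{eq:C} and $\|W-A\|\le C\mathfrak s$. In norm,
\[
 \sG Pf(x)=e^{-(I-\theta\Pi)/\tau}W+\frac\theta\tau\mathsf C_xA+O\Bigl(\frac\chi\tau\|W\|+n^{-3/2}\mathfrak s\Bigr).
\]
The first term has $\rho'$-norm exactly $e^{-1/\tau}\|W\|_\rho$. The vector $\mathsf C_xA$ is a degree mode, so
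\[
 \|\mathsf C_xA\|_{\rho'}\le C\rho\|\Pi^\perp A\|\le C\rho(\|W\|_\rho+\mathfrak s).
\]
Also $\|W\|\le\|W\|_\rho/\rho$. Therefore
\[
 \|\sG Pf(x)\|_{\rho'}\le\lambda\|W\|_\rho+Cn^{-3/2}\mathfrak s,\qquad\lambda=e^{-1/\tau}+\frac C\tau\Bigl(|\theta|\rho+\frac\chi\rho\Bigr).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:gain},
\[
 \|\sG Pf(x)\|_{\rho'}^2\le\Bigl(\lambda^2+\frac C{n^3\rho^2}\Bigr)\bigl(\|W\|_\rho^2+c_2\rho^2\mathfrak s^2\bigr)\le\Bigl(\lambda^2+\frac C{n^3\rho^2}\Bigr)\E_x\|\sG f(X_1)\|_\rho^2 .
\]
Finally, $\rho\ge n^{-1/2}$ and $\chi\ge cn^{-1/2}$ imply $n^{-3}\rho^{-2}\le C\chi/(\tau\rho)$. The lemma follows.
\end{proof}

\appendix
\section{Derivatives of the Hamiltonian and proof of Lemma~\ref{lem:H}}\label{app:deriv}

Let $\phi:V(H)\to[n]$ be a uniformly random map. For an edge $ll'$ of $H$ and functions $F_1,F_2$ on $[n]$,
\begin{equation}\label{eq:count}
 \bigl|\E\,U_{\phi(l)\phi(l')}F_1(\phi(l))F_2(\phi(l'))\bigr|\le\chi_3\bigl(\E\,F_1(\phi(l))^2F_2(\phi(l'))^2\bigr)^{1/2}.
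\end{equation}
Since $H$ is simple, a product over its other edges has the form $F_1F_2$ once the images of the remaining vertices are fixed.

\begin{proof}[Proof of Lemma~\ref{lem:H}]
(a) Up to $O(1/n)$, the derivative $h_{uv}(y)$ is the sum, over $H$ and over oriented edges $(i,i')$ of $H$, of
\[
 \beta_H\sum_{F\subset E(H)\setminus\{ii'\}}p^{e(H)-1-|F|}\,\E\Bigl[\prod_{ll'\in F}U_{\phi(l)\phi(l')}\Bigm|\phi(i)=u,\ \phi(i')=v\Bigr].
\]
The terms with $F=\varnothing$ add up to $\Psi'(p)$. The terms in which $F$ is a single edge meeting $\{i,i'\}$ add up to $\Psi''(p)(z_u+z_v)$.

Suppose that $F$ contains an edge disjoint from $\{i,i'\}$. By \eqref{eq:count}, the expectation is at most $\chi_3\nu^{|F|-1}$ in absolute value. It is zero if $|F|=1$ and $y$ has mean $p$. In all other cases the expectation is a product of factors $z_u$, $z_v$ and $(U^2)_{uv}/n$. For $|F|\ge2$ such a product is at most $\chi_2+\chi_1^2\le\chi_2+\nu\chi$. This proves the expansion. The averaged bound follows because $z_u$ and $(U^2)_{uv}/n$ have root mean square $O(\chi_3)$.

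(b) For $A\in\R^\cI$,
\[
 \sum_{e,e'}M_{ee'}(x)A_eA_{e'}=n^2\sum_H\beta_H\sum_{g\ne g'\in E(H)}\E\Bigl[\mathbf 1_{\{\phi\text{ injective}\}}A_{\phi(g)}A_{\phi(g')}\prod_{g''\ne g,g'}(p+U_{\phi(g'')})\Bigr].
\]
Expand according to the set $F$ of edges carrying $U$. The terms with $F=\varnothing$ give the quadratic form of $M_0$, the Hessian at the constant vector $p$. In the other terms we may drop the indicator, which changes the expectation by $O(\|A\|^2/n)$. Indeed $2|A_{\phi(g)}A_{\phi(g')}|\le A_{\phi(g)}^2+A_{\phi(g')}^2$, and given distinct images for the endpoints of one edge, $\phi$ fails to be injective with probability $O(1/n)$.

There are three cases for $F\ne\varnothing$.
\begin{itemize}
\item If $g$ and $g'$ are disjoint, apply \eqref{eq:count} to any edge of $F$. By Jensen's inequality the expectation is at most $\chi_3(\E A_{\phi(g)}^2A_{\phi(g')}^2)^{1/2}\le\chi_3\|A\|^2$.
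\item If $g$ and $g'$ share a vertex $i$ and some edge of $F$ avoids $i$, apply the same argument to that edge, conditionally on $\phi(i)$. This gives the bound $\chi_3\E[A_{\phi(g)}^2\mid\phi(i)]$, whose mean is at most $\chi_3\|A\|^2$.
\item Otherwise $F\cup\{g,g'\}$ is a star with center $i$. Averaging over a leaf of $F$ produces the factor $z_{\phi(i)}$, so the expectation is at most $\chi_1\|A\|^2$.
\end{itemize}
Since $M(x)-M_0$ is symmetric, $\|M(x)-M_0\|_{\mathrm{op}}\le C\chi(x)$.

The matrix $M_0$ has zero diagonal. It takes a common value $\Psi''(p)/n+O(n^{-2})$ on adjacent pairs of positions, and a common value $O(n^{-2})$ on disjoint pairs. On mean-zero vectors, the adjacency matrix of the line graph of $K_n$ equals $(n-2)\Pi-2I$. Hence $\|M_0A-\Psi''(p)\Pi A\|\le C\|A\|/n$ for such vectors.
\end{proof}

\section{The cavity argument and proof of Lemma~\ref{lem:static}}\label{app:cavity}

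We adapt the cavity method of \citet{BNN24}, in the fixed-edge form of \citet[Appendix~B]{FLW26}. We remove two vertices, so as to control codegrees as well as degrees.

\step{Step 1: the one-vertex inequality.}
We use the two-block perturbation of \citet[Proposition~1.1]{FLW26}. Split $[0,1]$ into parts of lengths $a$ and $1-a$. Let $W_a$ equal $p$ on the first diagonal block, $q$ on the off-diagonal blocks, and $p-2a(q-p)/(1-a)$ on the second diagonal block. This graphon has density $p$, and as $a\downarrow0$,
\[
 \mathcal T(W_a)-\mathcal T(p)=a\psi(q)+O(a^2),\qquad I_p(W_a)=aD(q\|p)+O(a^2).
\]
So at each point of $\RS$ there is $\Lambda>1$ such that
\begin{equation}\label{eq:onevertex}
 \Lambda\psi(q)\le D(q\|p)\qquad\text{for all }q\in[0,1].
\end{equation}
The ratio $\psi(q)/D(q\|p)$ extends to a continuous function of $(p,\beta,q)$, with value $\theta$ at $q=p$. Hence $\theta<1$, and a single $\Lambda>1$ works on the compact set $B$.

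\step{Step 2: the macroscopic estimate.}
By \citet[Theorem~1.1]{DL18}, if $k/N\to p\in(0,1)$, then the uniform measure on $\Omega_k$ satisfies a large deviation principle in the cut metric with speed $n^2$. Its good rate function is $I_p$ on graphons of density $p$, and is infinite elsewhere. We have $\cH(x)=n^2\mathcal T(W_x)+O(n)$, where $W_x$ is the graphon of $x$, and $\mathcal T$ is bounded and continuous.

By Varadhan's lemma, along any convergent sequence of parameters in $B$, the measure $\mu$ satisfies a large deviation principle with rate function
\[
 I_p-\mathcal T+\mathcal T(p)\ge(1-1/\Lambda')I_p,
\]
where $\Lambda'>1$ comes from the definition of $\RS$ at the limit point. This rate function vanishes only at the constant graphon. Moreover $\chi_3(x)^4\le n^{-4}\operatorname{tr}U^4\le4\|W_x-p\|_\square+O(1/n)$; see \citet[Lemma~8.12]{Lovasz12}. By compactness of $B$, for each $\eta>0$,
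\begin{equation}\label{eq:macro}
 \mu(\chi_3>\eta)\le e^{-c_\eta n^2}.
\end{equation}

\step{Step 3: comparison of two cavity configurations.}
Let $\cJ$ be the set of the $2n-3$ positions that meet $\{1,2\}$. Write $x=(r,y)$, where $r=x|_{\cJ}$ and $y$ is the rest of $x$. Let $\hat y$ be $y$ extended by the value $p$ on $\cJ$, so that $\chi_3(\hat y)\le\chi_3(x)$. Put $q_u=\deg_x(u)/n$ for $u=1,2$.

Fix $\eta>0$. If $\chi_3(\hat y)\le2\eta$, then
\begin{equation}\label{eq:cavityH}
 \cH(r,y)-\cH(\hat y)=n\sum_{u=1,2}\bigl(\Psi(q_u)-\Psi(p)\bigr)+O(\eta n).
\end{equation}
Indeed, injections that avoid $\{1,2\}$ cancel, and those that cover both vertices contribute $O(1)$. If a vertex $i$ of $H$ is sent to $u$, then \eqref{eq:count} lets us replace by $p$, one at a time, the factors of the edges not containing $i$. What is left is $n\beta_Hq_u^{\deg_H(i)}p^{e(H)-\deg_H(i)}$.

Let $\mathcal Z_j^i$ be the sum of $e^{\cH(\hat y)}$ over the $y$ that have $j$ edges and lie within Hamming distance $i$ of the set $\{y:\chi_3(\hat y)\le\eta\}$. For $i\le2n$, such $y$ satisfy $\chi_3(\hat y)\le\eta+2n^{-1/2}\le2\eta$. Suppose $j=pN+O(n)$, and count the pairs consisting of such a $y$ and an edge added to it. Jensen's inequality and Lemma~\ref{lem:H}(a) give
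\[
 (j+1)\mathcal Z_{j+1}^{i+1}\ge(N-|\cJ|-j)\,e^{\Psi'(p)-C\eta}\mathcal Z_j^i .
\]
Deleting an edge is treated in the same way. With $\lambda=\Psi'(p)-\logit p$, we obtain $\mathcal Z_{j\pm1}^{i+1}\ge e^{\pm\lambda-C\eta}\mathcal Z_j^i$. So for all $r,r'\in\{0,1\}^{\cJ}$, writing $|r|$ for the number of edges in $r$,
\begin{equation}\label{eq:cavityZ}
 \mathcal Z_{k-|r'|}^{2n}\ge e^{\lambda(|r|-|r'|)-C\eta n}\,\mathcal Z_{k-|r|}^0 .
\end{equation}

Let $\mathbb B$ be the product Bernoulli$(p)$ law on $\{0,1\}^{\cJ}$. Put $Y(r)=n\psi(q_1)+n\psi(q_2)$ and $\Theta(r)=\mathbb B(r)e^{Y(r)}$. Since $|r|=n(q_1+q_2)+O(1)$, the estimates \eqref{eq:cavityH} and \eqref{eq:cavityZ} combine to
\begin{equation}\label{eq:compare}
 \mu\bigl(x|_{\cJ}=r,\ \chi_3\le\eta\bigr)\,\Theta(r')\le e^{C\eta n}\,\mu\bigl(x|_{\cJ}=r'\bigr)\,\Theta(r).
\end{equation}

\step{Step 4: conclusion.}
The bound $\PP(\mathrm{Bin}(l,p)=j)\le e^{-lD(j/l\|p)}$, the Lipschitz continuity of $\psi$ and \eqref{eq:onevertex} give $\E_{\mathbb B}e^{\Lambda Y}\le Cn^2$. Since $|\psi(q)|\le C(q-p)^2$, we also have $\E_{\mathbb B}Y\ge-C$. By Jensen's inequality, $c\le\sum_r\Theta(r)\le Cn^2$.

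Sum \eqref{eq:compare} over $r'$ to get an upper bound for the law of $x|_{\cJ}$, and over $r$ to get a lower bound. The event in \eqref{eq:macro} can be ignored because $\Theta\ge e^{-Cn}$. As $\eta$ is arbitrary,
\[
 \mu(x|_{\cJ}=r)=\Theta(r)\,e^{o(n)}\qquad\text{uniformly in }r .
\]
The sum over the edges at vertex $2$ contributes a factor $e^{o(n)}$, so Stirling's formula gives the stated law of $\deg(1)$.

Finally, let $\mathcal A$ be the event that $|z_1|>\eps/3$ or $|(U^2)_{12}|>\eps n/3$. It depends only on $r$, and $\mathbb B(\mathcal A)\le e^{-c_\eps n}$ by Hoeffding's inequality. H\"older's inequality gives
\[
 \mu(\mathcal A)\le e^{o(n)}\bigl(\E_{\mathbb B}e^{\Lambda Y}\bigr)^{1/\Lambda}\,\mathbb B(\mathcal A)^{1-1/\Lambda}\le e^{-c'_\eps n}.
\]
A union bound over pairs of vertices, together with \eqref{eq:macro} for $\eta=\eps/3$, shows that $\mu(\cQ_\eps^c)$ is exponentially small. \qed

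\end{document}
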